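# The Ergodic Capacity of the Multiple Access Channel Under Local Channel Knowledge – The Exact Price of Distributed Scheduling

Claude

*Autonomous unpublished manuscript*

## Abstract

Consider a fading Multiple-Input Multiple-Output (MIMO) Multiple-Access Channel (MAC) in which each user knows only its own channel. A central scheduler that sees all the channels can do better, and the question is by how much.

In this paper, we determine the worst case. For any number of users, any numbers of antennas, any powers and any independent fading laws, the entire centralized capacity region is achieved distributively with $e$ times the power (4.34 dB). With no extra power, the total rate loss is at most one nat per receive antenna. Both constants are the best possible, and the algorithm is explicit. With a linear Minimum Mean Square Error (MMSE) receiver and $r$ antennas, the price is instead a factor in rate, and we show that its worst-case value is $\ln r+O(1)$.

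## 1 Introduction

In a wireless uplink, many users share one Base Station (BS), and their channels fluctuate. Given the Channel State Information (CSI) of all users, the BS can assign power in each slot to those who will make the best use of it. Collecting this information and announcing the decision, however, is an overhead that grows with the population. It is therefore natural to let each user act on its own channel alone.

Shamai and Telatar [1] posed the problem of finding the ergodic capacity under such decentralized operation. Unlike its centralized counterpart, it has no known explicit solution, even with one antenna [2]. Kampeas, Cohen and Gurewitz [3] showed that, for identically distributed Rayleigh users, a distributed threshold rule with a linear receiver has the same order of growth as centralized scheduling when the number of users tends to infinity. Real cells, though, have finitely many users, with different path losses, shadowing and spatial correlations, and each user's rate matters. We ask what can be guaranteed for every such system.

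#### Main Contribution

Let $\mathcal C^{\rm cen}(\mathbf P)$ and $\mathcal C^{\rm dis}(\mathbf P)$ be the ergodic capacity regions with global and with local transmitter CSI, under the power constraints $\mathbf P$. Our main result (Theorem 1) is that, whenever the users fade independently,

$$\mathcal C^{\rm cen}(\mathbf P/e)\subseteq\mathcal C^{\rm dis}(\mathbf P)\subseteq\mathcal C^{\rm cen}(\mathbf P),$$

and that $e$ cannot be replaced by a smaller constant. At equal powers, the supremum of the sum-capacity loss over all systems with $r$ receive antennas is exactly $r$ nats. The proof rests on a sharp inequality for conditional expectations of positive semidefinite matrices.

Two further results concern implementation. Under average power constraints, a fraction $1-\epsilon$ of the distributed sum-rate is retained with at most $4r/\epsilon$ active users on average, however large the population (Theorem 2). With an MMSE receiver, the worst-case ratio of the centralized to the distributed sum-rate lies between $\ln r-\frac12$ and $\ln r+8$ (Theorem 3).

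Section 2 reviews earlier work, and Section 3 sets up the model. Section 4 presents the algorithm and the capacity results. Section 5 treats the MMSE receiver, and Section 6 concludes. Two proofs are deferred to the Appendix.

## 2 Related Work

Knopp and Humblet [4] found the centralized sum capacity of the single-antenna fading MAC, and Tse and Hanly [5] found its capacity region. Multiple antennas are treated in [6]. With partial transmitter CSI, the coding theorems of Das and Narayan [7] reduce capacity to an optimization over power policies.

For local CSI, [1] analysed on-off policies for identical users. Close numerical upper and lower bounds for identical users appear in [8], and [2] gives an iterative algorithm for the single-antenna sum capacity under general fading. The different problem in which every slot must be decoded without outage is studied in [9]. To our knowledge, no earlier bound on the ergodic loss is uniform in the fading laws and the number of users, even for the single-antenna sum capacity.

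A second line of work studies threshold rules as the number of users grows. With one antenna, Qin and Berry [10] and Nekouei, Inaltekin and Dey [11] obtain a fraction $1/e$ of the centralized throughput. That constant is the probability of a successful slot, and it multiplies the rate, whereas ours multiplies the power. In [3], the scaling $\Theta(r\log(P\log K))$ is established for $K$ users with Zero-Forcing (ZF) or MMSE reception.

Several of our tools are borrowed. Tangent bounds on $\log\det$ are used in [12] to bound the suboptimality of iterative water-filling. Proposition 1 is related in spirit to the square-function inequalities of Lépingle and Bourgain (see [13]), although it does not use them. Theorem 2 adapts leverage-score sampling [14] and the estimation of scores from a random half of the data [15]. Section 5 uses the comparison with independent copies from work on the correlation gap [16], [17], and volume sampling [18], [19].

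## 3 Preliminaries

### 3.1 System Model

There are $K$ users. User $i$ has $n_i$ antennas, and the BS has $r$. The received signal is

$$y=\sum_{i=1}^K H_ix_i+w,\qquad w\sim\mathcal{CN}(0,I).$$

The channels $H_i\in\mathbb C^{r\times n_i}$ are drawn afresh in each slot and are known to the BS. They are independent across users. Their laws are known and arbitrary, subject to $\mathrm E\log(1+\|H_i\|^2)<\infty$, which makes all rates finite. Codewords span many slots. Logarithms are natural, and $[K]=\{1,\dots,K\}$.

A *policy* specifies the input covariances $Q_i\succeq0$. It may use independent random seeds $\omega_0,\dots,\omega_K$, which are independent of the channels and known to the BS. In a *centralized* policy, $Q_i$ may depend on all channels and seeds. In a *distributed* policy, $Q_i$ depends only on $(H_i,\omega_i,\omega_0)$. User $i$ is *active* when $Q_i\ne0$.

A policy is *admissible* if it meets the power constraints. These are either long-term, $\mathrm E\operatorname{tr}Q_i\le P_i$, or short-term, $\operatorname{tr}Q_i\le P_i$ in every slot. Statements apply to both types unless one is specified.

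### 3.2 Capacity Regions

Write

$$X_i=H_iQ_iH_i^\dagger,\qquad Z_S=\sum_{i\in S}X_i,\qquad Z=Z_{[K]},$$

$$f(Z)=\log\det(I+Z),\qquad \varphi(Z)=\operatorname{tr}Z(I+Z)^{-1}=r-\operatorname{tr}(I+Z)^{-1}.$$

With Gaussian codebooks and joint decoding, a policy achieves

$$\mathcal R(Q)=\Big\{R\in\mathbb R_+^K:\ \sum_{i\in S}R_i\le \mathrm Ef(Z_S)\ \text{ for all }S\subseteq[K]\Big\}.$$

By the standard coding theorems [5]–[7], $\mathcal C^{\rm cen}(\mathbf P)$ and $\mathcal C^{\rm dis}(\mathbf P)$ are the closures of the unions of $\mathcal R(Q)$ over admissible centralized and distributed policies, respectively. We work with these expressions, and denote the sum capacities by $C^{\rm cen}$ and $C^{\rm dis}$.

We need two elementary facts. First, applying $\log x\le x-1$ to eigenvalues gives, for $A,W\succ0$,

$$\log\det A\le-\log\det W+\operatorname{tr}WA-r. \tag{1}$$

Second, inversion reverses the positive definite order. Hence $\varphi$ is nondecreasing, and for $X\succeq0$ the increment

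$$f(Z+X)-f(Z)=\int_0^1\operatorname{tr}X(I+Z+sX)^{-1}\,ds \tag{2}$$

is nonnegative and nonincreasing in $Z$. In particular, $\mathcal R(Q)$ is a polymatroid, and telescoping gives

$$\sum_{i\in S}\big[f(Z_S)-f(Z_S-X_i)\big]\le f(Z_S)\le\sum_{i\in S}f(X_i). \tag{3}$$

### 3.3 Linear Receivers

For linear reception we take single-antenna users, as in [3], with channels $h_i\in\mathbb C^r$ and powers $p_i$. The MMSE receiver gives user $i$ the signal to interference and noise ratio $\mathrm{SINR}_i=p_ih_i^\dagger(I+Z-X_i)^{-1}h_i$. Put $\theta_i=\operatorname{tr}X_i(I+Z)^{-1}$. By the rank-one determinant formula,

$$\log(1+\mathrm{SINR}_i)=f(Z)-f(Z-X_i)=-\log(1-\theta_i)\ge\theta_i. \tag{4}$$

Also $\sum_i\theta_i=\varphi(Z)\le r$. Let $L^{\rm cen}$ and $L^{\rm dis}$ be the suprema of $\sum_i\mathrm E\log(1+\mathrm{SINR}_i)$ over admissible centralized and distributed policies.

## 4 A Distributed Algorithm

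A user cannot know what a central scheduler would have assigned to it. It can, however, compute the average assignment given its own channel.

**Algorithm MEAN-ACCESS.** Fix any centralized policy $Q$, and let $\bar Q_i=\mathrm E[Q_i\mid H_i]$. In each slot, user $i$ observes $H_i$ and transmits with covariance $e\bar Q_i$.

For example, take single antennas, equal long-term constraints, and i.i.d. power gains with a continuous distribution function $G$. The policy of [4] gives the strongest user the power $(1/\lambda-1/g)_+$, where $g$ is its gain and $1/\lambda$ is the water level. Under MEAN-ACCESS, a user with gain $g$ transmits with power $e\,G(g)^{K-1}(1/\lambda-1/g)_+$. This is a soft threshold near the $1-1/K$ quantile.

Jensen's inequality does not show that averaging is harmless, since each user conditions on a different variable. The following inequality replaces it.

**Proposition 1.** *Let $U_1,\dots,U_K$ be independent. Let $X_1,\dots,X_K$ be $r\times r$ positive semidefinite matrices, each an arbitrary measurable function of $(U_1,\dots,U_K)$, with $\mathrm E[\operatorname{tr}X_i\mid U_i]<\infty$ almost surely. Then*

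$$\mathrm E\log\det\Big(I+\sum_iX_i\Big)\le \mathrm E\log\det\Big(I+e\sum_i\mathrm E[X_i\mid U_i]\Big).$$

*Proof.* We first show that, for $X\succeq0$ and $Y,M\succ0$,

$$\log\det(X+Y)\le\log\det(eX+M)+\operatorname{tr}M^{-1}Y-r. \tag{5}$$

Let $W=(X+M)^{-1}$, so that $W\preceq M^{-1}$. By (1),

$$\log\det(X+Y)\le\log\det(X+M)+\operatorname{tr}WX+\operatorname{tr}M^{-1}Y-r.$$

The eigenvalues of $W^{1/2}XW^{1/2}$ lie in $[0,1]$. On this interval $x\le\log(1+(e-1)x)$, because the right side is concave and equality holds at both ends. Therefore

$$\operatorname{tr}WX\le\log\det\big(I+(e-1)W^{1/2}XW^{1/2}\big)=\log\det(eX+M)-\log\det(X+M),$$

which proves (5).

We now hide the variables from the other users one at a time. At step $j$, only user $j$ pays the factor $e$. For $0\le j\le K$, define

$$X_i^{(j)}=c_{ij}\,\mathrm E[X_i\mid U_i,U_{j+1},\dots,U_K],$$

where $c_{ij}=e$ if $i\le j$, and $c_{ij}=1$ otherwise. These matrices are almost surely finite. Let $\mathrm E_j$ denote integration over $U_j$ alone. By independence,

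$$X_j^{(j)}=eX_j^{(j-1)},\qquad X_i^{(j)}=\mathrm E_jX_i^{(j-1)}\quad(i\ne j).$$

Apply (5) with

$$X=X_j^{(j-1)},\qquad Y=I+\sum_{i\ne j}X_i^{(j-1)},\qquad M=\mathrm E_jY.$$

Since $M$ does not depend on $U_j$, we have $\mathrm E_j\operatorname{tr}M^{-1}Y=r$. Both log-determinants in (5) are nonnegative, so we may take expectations:

$$\mathrm Ef\Big(\sum_iX_i^{(j-1)}\Big)\le \mathrm Ef\Big(\sum_iX_i^{(j)}\Big).$$

Chain these inequalities over $j=1,\dots,K$, and note that $X_i^{(0)}=X_i$ and $X_i^{(K)}=e\,\mathrm E[X_i\mid U_i]$. ∎

This yields a lower bound on what the algorithm achieves.

**Lemma 1.** *If the centralized policy $Q$ is admissible for $\mathbf P$, then so is the distributed policy $\bar Q$. Moreover, with $\bar Z_S=\sum_{i\in S}H_i\bar Q_iH_i^\dagger$, every $S\subseteq[K]$ satisfies*

$$\mathrm Ef(Z_S)\le \mathrm Ef(e\bar Z_S)\le \mathrm Ef(\bar Z_S)+\min\Big\{r,\sum_{i\in S}n_i\Big\}. \tag{6}$$

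*Proof.* Conditional expectation preserves both types of power constraint. Apply Proposition 1 to the $K+1$ independent variables $H_1,\dots,H_K$ and $(\omega_0,\dots,\omega_K)$. Use the matrix $X_i$ for $i\in S$, and the zero matrix for every other index. Since $\mathrm E[X_i\mid H_i]=H_i\bar Q_iH_i^\dagger$, this gives the first inequality. The second holds because $f(eA)\le f(A)+\operatorname{rank}A$ for $A\succeq0$. ∎

The matching upper bound applies to all distributed policies. It needs only widely spread gains, such as those produced by strong log-normal shadowing.

**Lemma 2.** *Let $r=n_i=1$ and $K\ge2$, with equal long-term constraints. Suppose that the variables $\xi_i=\log|H_i|^2$ are i.i.d. and integrable, with a density bounded by $\delta^2$. Then, for every $c>0$,*

$$\liminf_{P\to\infty}\big[C^{\rm cen}(P)-C^{\rm dis}(cP)\big]\ge-\log c-\int_0^1\log\big(u^{1-1/K}+\delta\big)\,du-K\delta.$$

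*As $\delta\to0$, the right side tends to $1-1/K-\log c$.*

*Proof.* Let $\Phi$ be the distribution function of $\xi_i$, and let $\xi^*=\max_i\xi_i$. Serving only the strongest user, with power $KP$, is admissible. Hence

$$C^{\rm cen}(P)\ge\log(KP)+\mathrm E\xi^*. \tag{7}$$

To bound the distributed capacity, put

$$W=\Big(1+cKP\,e^{\xi^*}\big(\Phi(\xi^*)^{K-1}+\delta\big)\Big)^{-1}.$$

Condition on $H_i$. User $i$ is the strongest with probability $\Phi(\xi_i)^{K-1}$, so this event contributes at most $1/(cKP)$ to $\mathrm E[We^{\xi_i}\mid H_i]$. On the complementary event, $We^{\xi_i}\le e^{-(\xi^*-\xi_i)}/(cKP\delta)$. The maximum of the other $K-1$ variables has density at most $K\delta^2$. Thus

$$\mathrm E[We^{\xi_i}\mid H_i]\le\frac{1+K\delta}{cKP}.$$

Every distributed policy with $\mathrm Ep_i\le cP$ therefore satisfies $\mathrm E\,W\sum_ip_ie^{\xi_i}\le1+K\delta$. By (1),

$$C^{\rm dis}(cP)\le-\mathrm E\log W+\mathrm EW+K\delta.$$

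As $P\to\infty$, we have $\mathrm EW\to0$, and by monotone convergence

$$-\mathrm E\log W-\log(KP)\to\log c+\mathrm E\xi^*+\mathrm E\log\big(\Phi(\xi^*)^{K-1}+\delta\big).$$

Since $\Phi(\xi^*)^K$ is uniform on $[0,1]$, comparison with (7) proves the lemma. ∎

Together, the two bounds give the exact worst-case price of distributed scheduling.

**Theorem 1.** *For all $K$, $r$, $n_1,\dots,n_K$, $\mathbf P$ and independent fading laws:*

*(i) $\mathcal C^{\rm cen}(\mathbf P)\subseteq\mathcal C^{\rm dis}(e\mathbf P)$.*

*(ii) For every $R\in\mathcal C^{\rm cen}(\mathbf P)$ there is $R'\in\mathcal C^{\rm dis}(\mathbf P)$ with*

$$0\le R_i-R_i'\le n_i\ \text{ for all } i,\qquad\sum_i(R_i-R'_i)\le r.$$

*Conversely, fix $r$, $c<e$ and $\epsilon>0$. There is a system of single-antenna users with long-term constraints in which $C^{\rm dis}(c\mathbf P)<C^{\rm cen}(\mathbf P)$ and $C^{\rm cen}(\mathbf P)-C^{\rm dis}(\mathbf P)>r-\epsilon$.*

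*Proof.* The first inequality in (6) says that $\mathcal R(Q)\subseteq\mathcal R(e\bar Q)$, which gives (i).

For (ii), by compactness it suffices to treat $R\in\mathcal R(Q)$. The vector with entries $(R_i-n_i)_+$ lies in $\mathcal R(\bar Q)$. To check its constraint for a set $S$, apply (6) to $\{i\in S:R_i>n_i\}$ and use the monotonicity of $f$.

Increase this vector to a maximal vector $R'\le R$ in $\mathcal R(\bar Q)$. In a polymatroid with rank function $g$, every maximal vector below $R$ has coordinate sum $\min_S[g(S)+\sum_{i\notin S}R_i]$ [20]. Here, by (6),

$$g(S)=\mathrm Ef(\bar Z_S)\ge\sum_{i\in S}R_i-r.$$

Hence $\sum_iR_i'\ge\sum_iR_i-r$.

For the converse, take $r$ independent copies of the system of Lemma 2, each heard by a different receive antenna. The matrix $Z$ is diagonal, so both sum capacities are $r$ times those of one copy. Choose $K$ large, then $\delta$ small, and then $P$ large. ∎

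**Remark 1.** Perfect local CSI is not needed for (i) and (ii). Suppose that user $i$ observes an estimate $V_i$, the pairs $(H_i,V_i)$ are independent, and the central scheduler sees all the estimates. The same proof applies with $U_i=(H_i,V_i)$, since $\mathrm E[Q_i\mid U_i]=\mathrm E[Q_i\mid V_i]$.

**Remark 2.** Independence is what keeps the price bounded. If the channels may be arbitrarily dependent across users, the best constant in (i) under long-term constraints is exactly $K$. If the users form independent clusters of size at most $m$, the factor $em$ suffices. Both statements are proved in Appendix A.1.

### 4.1 Distributed Selection of a Few Users

MEAN-ACCESS may leave many users transmitting at low power, and the BS would have to learn all of their channels. For the sum-rate, this can be avoided.

**Theorem 2.** *Assume long-term constraints, and let $0<\epsilon<1$. For every admissible policy of the form $Q_i=Q_i(H_i)$, there are probabilities $\pi_i(H_i)$ with the following property. If user $i$ transmits with covariance $Q_i/\pi_i$ with probability $\pi_i$, and is silent otherwise, then the policy remains admissible, at most $4r/\epsilon$ users are active on average, and the sum-rate is at least $(1-\epsilon)\mathrm Ef(Z)$.*

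The proof is in Appendix A.2. Applied to MEAN-ACCESS, the theorem attains a fraction $1-\epsilon$ of the sum-rate of any centralized policy, using $e$ times its power and $O(r/\epsilon)$ self-selected users per slot on average.

## 5 MMSE Receiver

Section 4 assumed joint decoding. A linear receiver is more sensitive to which users transmit together, so coordination is worth more. Let $\rho(r)$ be the supremum of $L^{\rm cen}/L^{\rm dis}$ over all numbers of users, powers and independent fading laws with $L^{\rm cen}>0$.

### 5.1 Upper Bound on the Centralized Sum-Rate

We compare a centralized policy with the following family of distributed ones.

**Algorithm SAMPLE-ACCESS$(t)$.** User $i$ privately draws fictitious values for the other users' channels and for the scheduler's seeds. It runs the centralized policy on these values and its true $h_i$. With probability $t$ it transmits with the resulting power, and otherwise it is silent.

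This policy is admissible whenever the centralized one is.

**Lemma 3.** *Every admissible centralized policy satisfies*

$$\mathrm E\varphi(Z)\le2L^{\rm dis}. \tag{8}$$

*If it has at most $m\ge1$ active users on average, then also*

$$\mathrm Ef(Z)\le\big(\log(2m)+3\big)L^{\rm dis}. \tag{9}$$

*Proof.* Let $X_1',\dots,X_K'$ be the received covariances under SAMPLE-ACCESS$(1)$, with sum $Z'$. They are independent, and $X_i'$ has the law of $X_i$. Construct them independently of $(X_1,\dots,X_K)$, and write $Z'_{-i}=Z'-X'_i$. Then $(X_i,Z'_{-i})$ and $(X'_i,Z'_{-i})$ have the same law.

By monotonicity,

$$\varphi(Z)\le\varphi(Z+Z')\le\varphi(Z')+\sum_i\operatorname{tr}X_i(I+X_i+Z'_{-i})^{-1}.$$

The right side has expectation $2\mathrm E\varphi(Z')$, which is at most $2L^{\rm dis}$ by (4). This proves (8).

For (9), let $B_1,\dots,B_K$ be independent Bernoulli$(t)$ variables, and set $F(t)=\mathrm Ef(\sum_iB_iX_i')$. This is a polynomial in $t$, with derivative

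$$F'(t)=\sum_i\mathrm E\Big[f\Big(X_i'+\sum_{j\ne i}B_jX_j'\Big)-f\Big(\sum_{j\ne i}B_jX_j'\Big)\Big].$$

By (4), $tF'(t)$ is the MMSE sum-rate of SAMPLE-ACCESS$(t)$. Hence

$$tF'(t)\le L^{\rm dis},\qquad0\le t\le1. \tag{10}$$

Put $t_0=1/(2m)$. We bound $\mathrm Ef(Z)-F(1)$, then $F(1)-F(t_0)$, and then $F(t_0)$.

First, since the increments (2) are nonincreasing,

$$f(Z)\le f(Z'+Z)\le f(Z')+\sum_i\big[f(Z'_{-i}+X_i)-f(Z'_{-i})\big].$$

Thus $\mathrm Ef(Z)\le F(1)+F'(1)\le F(1)+L^{\rm dis}$.

Second, integrating (10) gives $F(1)-F(t_0)\le L^{\rm dis}\log(2m)$.

Third, at $t=t_0$ the expected number of active users is at most $1/2$. So, for each $i$, all other users are silent with probability at least $1/2$. By (10) and (3),

$$L^{\rm dis}\ge t_0F'(t_0)\ge\frac{t_0}2\sum_i\mathrm Ef(X_i')\ge\frac12F(t_0).$$

Adding the three bounds proves (9). ∎

It remains to remove the dependence on the number of active users.

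**Lemma 4.** *We have $L^{\rm cen}\le(\log r+8)L^{\rm dis}$. Under long-term constraints, we even have $C^{\rm cen}\le(\log r+6)L^{\rm dis}$.*

*Proof.* Fix an admissible centralized policy, and let $S=\{i:\theta_i>1/2\}$, so that $|S|\le2r$. By (2)–(4), the users in $S$ have total MMSE rate

$$\sum_{i\in S}\big[f(Z)-f(Z-X_i)\big]\le\sum_{i\in S}\big[f(Z_S)-f(Z_S-X_i)\big]\le f(Z_S).$$

Silencing the users outside $S$ gives an admissible centralized policy, to which (9) applies with $m=2r$. Each user outside $S$ has rate $-\log(1-\theta_i)\le(2\log2)\theta_i$, so (8) bounds their total. The expected sum-rate is therefore at most

$$\big(\log(4r)+3+4\log2\big)L^{\rm dis}\le(\log r+8)L^{\rm dis}.$$

Now assume long-term constraints. Condition on the channels and powers, and let $\Gamma$ be the Gram matrix of the vectors $\sqrt{p_i}\,h_i$. Its principal minors satisfy $\sum_T\det\Gamma_T=\det(I+Z)$, where $\det\Gamma_\emptyset=1$. Draw a set $T$ with probability

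$$\mu(T)=\frac{\det\Gamma_T}{\det(I+Z)}.$$

Then $|T|\le r$, and $\mu(i\notin T)=\det(I+Z-X_i)/\det(I+Z)=1-\theta_i$.

Activate only the users in $T$, with powers $p_i/\theta_i$. This does not increase any average power. The entropy $\mathcal H(\mu)$ is at most the sum of the entropies of the indicators of $\{i\in T\}$. Hence

$$\begin{aligned}\mathrm E_\mu f\Big(\sum_{i\in T}X_i/\theta_i\Big)&\ge \mathrm E_\mu\log\det\Gamma_T-\sum_i\theta_i\log\theta_i\\&=f(Z)-\mathcal H(\mu)-\sum_i\theta_i\log\theta_i\\&\ge f(Z)+\sum_i(1-\theta_i)\log(1-\theta_i)\\&\ge f(Z)-\varphi(Z).\end{aligned}$$

Apply (9) with $m=r$ to the new policy, and (8) to the original one. This gives

$$\mathrm Ef(Z)\le(\log(2r)+5)L^{\rm dis}\le(\log r+6)L^{\rm dis}.\qquad∎$$

### 5.2 Lower Bound on the Centralized Advantage

We now build a system in which users of the same group interfere along a common direction, which is easy to null. A central scheduler can find a group whose members are all present. Users acting alone almost never transmit as such a group. Write $\eta_m=\sum_{k=1}^m1/k$, with $\eta_0=0$.

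**Lemma 5.** *For $r\ge2$, we have $\rho(r)\ge\eta_r-1$. This holds even if the centralized system is restricted to ZF reception.*

*Proof.* There are $N$ groups. Group $b$ consists of the users $(b,j)$ for $j=2,\dots,r$, and all power constraints equal $1$. Each user is *present* with probability $q$, independently of the others. An absent user has zero channel. A present user $(b,j)$ has channel $Dv_{b,j}$, where

$$D=\operatorname{diag}\big(\Lambda^{1/(2k)}\big)_{k=1}^r,\qquad v_{b,j}=c_b+\mathbf e_j.$$

Here $\Lambda\ge1$, and $\mathbf e_j$ is the $j$th standard basis vector.

Choose $c_1,\dots,c_N\in\mathbb C^r$ so that, for every $m\le r$ and every $m$ users from distinct groups, the first $m$ coordinates of their vectors $v$ form a nonsingular matrix. This is possible, because it only requires avoiding the zeros of finitely many nonzero polynomials. The case $m=1$ gives $c_{b,1}\ne0$.

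We let $\Lambda\to\infty$. Terms written $O(1)$ do not depend on $\Lambda$ or on the transmit powers.

*The centralized system.* With probability $1-(1-q^{r-1})^N$, some group $b$ is entirely present. Activate only that group, with unit powers. For user $(b,j)$, use the filter

$$y\mapsto y_j-\frac{c_{b,j}}{c_{b,1}}\Lambda^{1/(2j)-1/2}\,y_1.$$

It has bounded norm. It maps $Dv_{b,j}$ to $\Lambda^{1/(2j)}$, and it maps $Dv_{b,k}$ to zero for $k\ne j$. Hence

$$\liminf_{\Lambda\to\infty}\frac{L^{\rm cen}}{\log\Lambda}\ge\big(1-(1-q^{r-1})^N\big)(\eta_r-1). \tag{11}$$

*The distributed system.* Fix any admissible distributed policy. Put $a_i=p_i$ if user $i$ is present, and $a_i=0$ otherwise. Order the users with $a_i>0$ by decreasing $a_i$, breaking ties by index. Call the first $r$ of them *leaders*, or all of them if there are fewer. A slot is *good* if the leaders belong to distinct groups.

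For users $i\ne i'$, let $A$ be the event that $i$ would be a leader if $i'$ were deleted. Because the policy is distributed, $A$ is independent of the presence of $i'$. If $i$ is a leader, then $A$ occurs. If $A$ occurs and $i'$ is absent, then $i$ is a leader. Thus

$$\Pr(i\text{ is a leader},\ i'\text{ is present})\le q\Pr(A)\le\frac q{1-q}\Pr(i\text{ is a leader}).$$

Sum over $i$ and over the other members $i'$ of its group. There are at most $r$ leaders, so

$$\Pr(\text{the slot is not good})\le\frac{r^2q}{1-q}. \tag{12}$$

For a set $T$ of at most $r$ users, let $V_T$ be the matrix of their vectors $v$, and put $\psi(T)=\Lambda^{\eta_{|T|}}\prod_{i\in T}a_i$. The expansion in principal minors reads

$$\det(I+Z_S)=\sum_{T\subseteq S,\ |T|\le r}\det\big(V_T^\dagger D^2V_T\big)\prod_{i\in T}a_i.$$

By the Cauchy–Binet formula, the term for $T$ is at most a constant times $\psi(T)$. If the members of $T$ belong to distinct groups, the minor on the first $|T|$ rows shows that it is also at least a positive constant times $\psi(T)$.

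We can choose a maximizer $T^*$ of $\psi$ that consists of the first $m$ leaders, for some $m\ge0$. In every slot,

$$f(Z)\le\log\psi(T^*)+O(1).$$

In a good slot we also have, for every user $i$,

$$f(Z-X_i)\ge\log\psi(T^*\setminus\{i\})-O(1).$$

By (4), a user outside $T^*$ then has rate $O(1)$, and a user in $T^*$ has rate at most $\frac1m\log\Lambda+\log a_i+O(1)$. The sum-rate in a good slot is thus at most

$$\log\Lambda+\sum_i\log(1+a_i)+O(1).$$

In any slot, (3) bounds the sum-rate by $f(Z)\le\eta_r\log\Lambda+\sum_i\log(1+a_i)+O(1)$. Under either type of constraint, $\mathrm E\log(1+a_i)\le\log2$. All these bounds are uniform over policies, so (12) gives

$$\limsup_{\Lambda\to\infty}\frac{L^{\rm dis}}{\log\Lambda}\le1+\frac{\eta_rr^2q}{1-q}.$$

Compare this with (11), taking $q$ small and then $N$ large. ∎

Since $\eta_r>\log r+\frac12$, Lemmas 4 and 5 give the main result of this section. For $r=1$ the lower bound is trivial.

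**Theorem 3.** *Under either short-term or long-term power constraints, and for every $r\ge1$,*

$$\log r-\tfrac12\le\rho(r)\le\log r+8.$$

*Under long-term constraints, distributed scheduling with an MMSE receiver achieves at least a fraction $1/(\log r+6)$ of the centralized sum capacity with joint decoding.*

**Remark 3.** For a fixed array, the order optimality of distributed MMSE reception found in [3] thus holds for all independent fading laws, all powers and all finite $K$. The constant is not uniform in $r$, and Theorem 3 identifies its growth up to an additive constant.

## 6 Conclusion

For independent users and joint decoding, global transmitter CSI is worth at most a factor $e$ in power, or one nat per receive antenna, and neither constant can be improved. The factor $e$ is attained by averaging the central scheduler's decisions given the local channel. With an MMSE receiver, the worst-case price is a factor $\log r+O(1)$ in sum-rate.

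These results determine the worst case, and do not give a closed form for the distributed capacity under a particular fading law. Two finer constants also remain open. One is the additive term in $\rho(r)$. The other is the best power factor for a fixed number of users under long-term constraints, which our results place between $e^{1-1/K}$ and $\min\{e,K\}$.

## A Appendix

### A.1 Proof of the Statements in Remark 2

Let the joint law of the channels be arbitrary. Put $\bar X_i=\mathrm E[X_i\mid H_i]$, $\bar Z=\sum_i\bar X_i$ and $W=(I+K\bar Z)^{-1}$. Since $W\preceq(I+K\bar X_i)^{-1}$, and the latter is a function of $H_i$,

$$\mathrm E\operatorname{tr}WX_i\le\frac1K\mathrm E\varphi(K\bar X_i)\le\frac1K\mathrm E\varphi(K\bar Z).$$

Also $\operatorname{tr}W=r-\varphi(K\bar Z)$. Hence $\mathrm E\operatorname{tr}W(I+Z)\le r$, and (1) gives $\mathrm Ef(Z)\le\mathrm Ef(K\bar Z)$. The same argument applies to every subset of users, so the factor $K$ suffices.

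For clusters, first apply Proposition 1 with one variable per cluster, at the cost of a factor $e$. The clusters' received covariances are now independent. Treat the clusters in turn. Condition on the other clusters, whiten by $I$ plus their received covariance, and apply the preceding inequality within the cluster. Each cluster pays one further factor of at most $m$.

To see that $K$ is needed, take single antennas and unit long-term constraints. Let $J$ and $N$ be independent and uniform on $[K]$ and $[n]$, respectively. User $J$ has power gain $g_J=\Lambda^{N+1}$, and every other user has gain $\Lambda^N$. Serving user $J$ with power $K$ gives a sum-rate of at least $\mathrm E\log g_J+\log K$.

For distributed policies with average powers $c$, let $W=1/(cg_J)$ if $N<n$, and $W=1/(cKg_J)$ if $N=n$. A user with gain in $\{\Lambda^2,\dots,\Lambda^n\}$ is the strongest with conditional probability $1/K$. Gain $\Lambda^{n+1}$ implies $N=n$, and gain $\Lambda$ is never the strongest. In every case,

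$$\mathrm E[Wg_i\mid g_i]\le\frac1{cK}+\frac1{c\Lambda}.$$

By (1), the distributed sum capacity is at most $\mathrm E\log g_J+\log c+\frac1n\log K+o(1)$ as $\Lambda\to\infty$. For $c<K$ and large $n$ and $\Lambda$, this is below the centralized sum-rate. ∎

### A.2 Proof of Theorem 2

For $0<s\le1$, let $d(s)=\mathrm E\varphi(sZ)$. By (2),

$$\mathrm Ef(Z)=\int_0^1d(s)\,\frac{ds}s. \tag{13}$$

We will preserve a fraction $1-\epsilon$ of $d(s)$ for every $s$.

*The probabilities.* For $S\subseteq[K]\setminus\{i\}$, define

$$\theta_i(s,S)=\operatorname{tr}X_i\big(s^{-1}I+X_i+Z_S\big)^{-1},\qquad\gamma_i(s,S)=\mathrm E[\theta_i(s,S)\mid H_i].$$

These quantities are nondecreasing in $s$ and nonincreasing in $S$. Write $\theta_i(s)=\theta_i(s,[K]\setminus\{i\})$, and let $\tau_i(s)$ be the average of $\gamma_i(s,S)$ over all $S$.

If $T$ is a uniformly random subset of $[K]$, then $T\setminus\{i\}$ is independent of the event $\{i\in T\}$. Therefore

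$$\sum_i\mathrm E\tau_i(s)=2\,\mathrm E\sum_{i\in T}\theta_i(s,T\setminus\{i\})=2\,\mathrm E\varphi(sZ_T)\le2d(s)\le2r. \tag{14}$$

Set $\pi_i=\min\{1,2\tau_i(1)/\epsilon\}$. If $\tau_i(1)=0$, then $X_i=0$, so the user stays silent and is omitted from the sums below. No average power increases, and by (14) at most $4r/\epsilon$ users are active on average.

*A second-moment bound.* Let $S$ and $S'$ partition $[K]\setminus\{i\}$. Then $\theta_i(s)^2\le\theta_i(s,S)\,\theta_i(s,S')$, and the two factors are independent given $H_i$. Hence

$$\sqrt{\mathrm E[\theta_i(s)^2\mid H_i]}\le\sqrt{\gamma_i(s,S)\gamma_i(s,S')}\le\frac{\gamma_i(s,S)+\gamma_i(s,S')}2.$$

Averaging over $S$ and squaring gives

$$\mathrm E[\theta_i(s)^2\mid H_i]\le\tau_i(s)^2\le\tau_i(s)\,\tau_i(1). \tag{15}$$

*The loss.* Let $B_i$ indicate that user $i$ transmits, and put

$$\tilde Z=\sum_i\frac{B_i}{\pi_i}X_i,\qquad A=I+sZ,\qquad\Delta=sA^{-1/2}(\tilde Z-Z)A^{-1/2}.$$

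Then $I+\Delta=A^{-1/2}(I+s\tilde Z)A^{-1/2}\succeq A^{-1}$. In the identity

$$(I+\Delta)^{-1}=I-\Delta+\Delta^2(I+\Delta)^{-1},$$

the last term is positive semidefinite. It follows that

$$\varphi(sZ)-\varphi(s\tilde Z)=\operatorname{tr}A^{-1}\big[(I+\Delta)^{-1}-I\big]\le-\operatorname{tr}A^{-1}\Delta+\operatorname{tr}\Delta^2.$$

Given the channels, $\Delta$ is a sum of independent matrices of mean zero. The first term on the right thus has conditional mean zero, and the second has conditional mean

$$\sum_i\Big(\frac1{\pi_i}-1\Big)\operatorname{tr}\big[(sA^{-1/2}X_iA^{-1/2})^2\big]\le\frac\epsilon2\sum_i\frac{\theta_i(s)^2}{\tau_i(1)}.$$

Taking expectations and using (15) and (14), we obtain

$$d(s)-\mathrm E\varphi(s\tilde Z)\le\frac\epsilon2\sum_i\mathrm E\tau_i(s)\le\epsilon\,d(s).$$

Integrating as in (13) gives $\mathrm Ef(\tilde Z)\ge(1-\epsilon)\mathrm Ef(Z)$. ∎
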